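\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakz}{\mathfrak{z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
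\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spra}{Spra}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{A Hilbert basis theorem for reified adic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya proved the theorems of Tate and Kiehl on the reified adic spectrum of a Banach ring $A$ all of whose weighted Tate algebras are noetherian. We replace this hypothesis with a strictly weaker one. For Banach algebras over a nontrivially valued field, we show that the new hypothesis is also necessary, and that the old one holds if and only if the two theorems hold on all rational subspaces of the unit disc over $A$, if and only if all \'etale affinoid $A$-algebras are noetherian. The same statements hold for Huber's strongly noetherian Tate rings. Examples show that several natural further weakenings fail.
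\end{abstract}

\maketitle

Coherent sheaves in nonarchimedean geometry are governed by Tate's acyclicity theorem and Kiehl's glueing theorem. Over a general Banach ring $A$, these are usually proved under one of two hypotheses:
\begin{itemize}
\item on Huber's adic spectrum, that $A$ is Tate and \emph{strongly noetherian}, meaning that $A\{T_1,\dots,T_n\}$ is noetherian for all $n$ (see \cite{huber} and \cite[\S 2.3]{kl2});
\item on Kedlaya's reified adic spectrum, that $A$ is \emph{really strongly noetherian}, meaning that $A\{T_1/r_1,\dots,T_n/r_n\}$ is noetherian for all $n$ and all $r_i>0$ (see \cite[Theorems~8.15 and~8.16]{reified}).
\end{itemize}
Both involve arbitrarily many variables because the Hilbert basis theorem fails for Banach rings: Fujiwara, Gabber and Kato found a Banach field $A$ for which $A\{T\}$ is not noetherian \cite[\S 8.3]{fgk}. The problem of finding a substitute is discussed in the introduction of \cite{ff}.

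In this paper, we determine when the two theorems hold, and we prove such a substitute. To state the results simply, suppose that $A$ has a topologically nilpotent unit $\varpi$ with $|\varpi x|=|\varpi||x|$ for all $x$. This covers Banach algebras over nontrivially valued fields, and all complete Tate rings once they are suitably normed. Call $A$ \emph{stably noetherian} if all of its rational localizations are noetherian. We first show that the theorems of Tate and Kiehl hold on every rational subspace of the reified spectrum of $A$ if and only if $A$ is sheafy and stably noetherian (Theorem~\ref{T:kiehl}). This condition is strictly weaker than being really strongly noetherian (Theorem~\ref{T:example1}).

Our main result (Theorem~\ref{T:main}) is that the following conditions are equivalent.
\begin{itemize}
\item The ring $A$ is really strongly noetherian.
\item Every ring $A\{T_1/r_1,\dots,T_n/r_n\}/(f_1,\dots,f_n)$ in which $\det(\partial f_i/\partial T_j)$ is invertible is noetherian.
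\item Every finite free $A$-algebra is sheafy and stably noetherian.
\item The single ring $A\{T\}$ is sheafy and stably noetherian.
\end{itemize}
Thus the noetherian property in all relative dimensions can be tested in relative dimension zero, and the theorem of \cite{reified} acquires a converse. With all radii equal to $1$ and Huber's spectrum in place of the reified one, the same list characterizes strongly noetherian Tate rings. The sufficiency in Theorem~\ref{T:kiehl} and the equivalence of the first three conditions extend to arbitrary Banach rings, provided that one assumes the norm estimates which otherwise come from the open mapping theorem.

One would like to impose the third condition on $A$ alone, or to require only boundedly many Tate algebras to be noetherian. Both simplifications fail. In \S\ref{sec:example1} we construct a sheafy, stably noetherian Banach field $F$ for which $F\{T\}$ is not noetherian. In \S\ref{sec:example2} we construct, for each $d$, a stably noetherian Banach field which is not sheafy although all of its weighted Tate algebras in fewer than $d$ variables are noetherian. A variant is even strongly noetherian, so the two hypotheses above are different.

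To conclude, we indicate the sources of our methods. The proof of Theorem~\ref{T:kiehl} adapts those of \cite[\S 8]{reified} and \cite[\S 2.7]{kl1}; on Huber's spectrum, the sufficiency can also be obtained from the theory of pseudocoherent sheaves \cite{kl2, aws}. The proof of Theorem~\ref{T:main} combines Cohen's device of a maximal non-finitely generated ideal with a graded form of the d\'evissage of Raynaud and Gruson \cite{rg}. Kedlaya and Mikami \cite{km} have shown that the Nullstellensatz passes from the rational localizations of a Tate ring to its Tate algebras; by \S\ref{sec:example1}, the noetherian property does not. Our examples are nonuniform Banach fields in the spirit of \cite[\S 8.3]{fgk} and \cite{fields}, and the use of a derivation to create nilpotents in a completion goes back to Ferrand and Raynaud \cite{fr}.

\section{Strictly noetherian rings}

Throughout the paper, Banach rings are commutative and nonarchimedean with $|1|\le 1$, and $H$ is a nontrivial subgroup of the group $\RR^+$ of positive reals. The letter $c$ denotes a positive constant which may change from line to line. Quotients by closed ideals carry the quotient norm, and a finite free algebra is normed by the operator norm attached to a basis. We write $A\{T^{\pm}/q\}$ for the completion of $A[T,T^{-1}]$ under the norm $\sum a_iT^i\mapsto\max|a_i|q^i$.

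\begin{defn}
A Banach ring $A$ is \emph{$H$-strongly noetherian} if the ring $A\{T_1/r_1,\dots,T_n/r_n\}$ is noetherian for all $n\ge0$ and all $r_i\in H$. A \emph{multiplicative pseudouniformizer} of $A$ is a unit $\varpi$ with $|\varpi|<1$ and $|\varpi x|=|\varpi||x|$ for all $x$. The choice $H=\RR^+$ gives really strongly noetherian rings, and the choice $H=|\varpi|^{\ZZ}$ gives strongly noetherian Tate rings.
\end{defn}

\begin{defn}
A bounded linear map of Banach modules is \emph{strict} if each $y$ in its image has a preimage of norm at most $c|y|$. The image is then closed. A map is \emph{bounded below} if it is strict and injective. A submodule of $A^m$ is \emph{strictly finite} if it is the image of a strict map $A^l\to A^m$; any finite set of generators then defines such a map. We say that $A$ is \emph{strictly noetherian} if all of its ideals are strictly finite.

In that case all submodules of $A^m$ are strictly finite, by induction on $m$. Hence finite $A$-modules carry complete norms, unique up to equivalence, for which all linear maps are bounded and strict.

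Note that if an ideal $I$ is strictly finite, then so is $IA\{T/q\}$, with quotient $(A/I)\{T/q\}$. Moreover, an ideal containing $I$ is strictly finite if and only if its image in $A/I$ is.
\end{defn}

\begin{lemma}\label{L:omt}
Suppose that $A$ has a multiplicative pseudouniformizer.
\begin{enumerate}
\item[(a)] A continuous linear map of Banach $A$-modules is bounded, and it is strict if its image is closed.
\item[(b)] An ideal whose closure is finitely generated is strictly finite. In particular, if $I$ is finitely generated and $A/I$ is noetherian, then every ideal containing $I$ is strictly finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by scaling from the open mapping theorem \cite{henkel}. In (b), generators of the closure define a strict map by (a). By successive approximation, sufficiently close elements of the ideal itself define a strict map with the same image.
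\end{proof}

\begin{lemma}\label{L:strong strict}
An $H$-strongly noetherian ring $A$ is strictly noetherian.
\end{lemma}
\begin{proof}
Choose $s\in H$ with $s<1$. The ring $A\{T^\pm/s\}$ is noetherian, and $T$ is a multiplicative pseudouniformizer of it. For an ideal $I$ of $A$, apply Lemma~\ref{L:omt} to $IA\{T^\pm/s\}$ with generators chosen in $I$, and take constant terms.
\end{proof}

The next two lemmas are standard for noetherian Tate rings (see \cite[\S 8]{wedhorn} and \cite[\S 2.7]{kl1}).

\begin{lemma}\label{L:flat}
Let $A$ be strictly noetherian, let $a\in A$ and $q>0$, and let $\varphi$ be $T-a$ or $1-aT$. Then $A\{T/q\}/(\varphi)$ is flat over $A$.
\end{lemma}
\begin{proof}
By strictness, $M\mapsto M\{T/q\}$ is exact on finite modules. It thus coincides with $M\otimes_AA\{T/q\}$, and $A\{T/q\}$ is flat. To see that $\Tor_1^A(M,A\{T/q\}/(\varphi))=0$, it remains to check that $\varphi$ is injective on each $M\{T/q\}$. This is clear for $1-aT$. If $T-a$ kills $\sum m_iT^i$, then $am_0=0$ and $m_{i-1}=am_i$. The $a$-power torsion of $M$ is killed by some $a^e$, so $m_i=a^em_{i+e}=0$.
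\end{proof}

\begin{lemma}\label{L:cartan}
Let $C_1\to C_{12}$ and $C_2\to C_{12}$ be bounded maps of strictly noetherian Banach rings. Assume that $C_1\oplus C_2\to C_{12}$ is strict and surjective and that $C_2$ has dense image. Let $M_*$ be finite $C_*$-modules for $*=1,2,12$, with linear maps $M_i\to M_{12}$ each of whose images generates $M_{12}$. Then $M_1\oplus M_2\to M_{12}$ is strict and surjective.
\end{lemma}
\begin{proof}
Choose finitely many $v_j\in M_1$ generating $M_{12}$. Any $x\in M_{12}$ has the form $\sum(x_j'+x_j'')v_j$ with $x'_j\in C_1$ and $x''_j\in C_2$ of norm at most $c|x|$. The image of $M_2$ is dense, so we may choose $v_j'\in M_2$ so close to $v_j$ that always $|x-\sum x_j'v_j-\sum x_j''v_j'|\le|x|/2$. Now iterate.
\end{proof}

\section{The theorems of Tate and Kiehl}

\begin{defn}
For $a\in A$ and $q>0$, let $A_1$, $A_2$, $A_{12}$ be the quotients of
\[
A\{T/q\},\qquad A\{U/q^{-1}\},\qquad A\{T^\pm/q\}
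\]
by the closures of $(T-a)$, $(1-aU)$, $(T-a)$, respectively. We identify $U$ with $T^{-1}$. The rings $A_1$ and $A_2$ are the \emph{simple Laurent localizations} at $|a|\le q$ and $|a|\ge q$; performing both gives $A_{12}$. An \emph{$H$-Laurent localization} is the result of finitely many (possibly zero) such steps, all with $q\in H$. The pair $(a,q)$ is \emph{regular} if multiplication by $T-a$ on $A\{T^\pm/q\}$ is bounded below.
\end{defn}

Parts (a) and (b) below are normed versions of arguments in \cite[\S 8.2.3]{bgr} and \cite[\S 1]{aws}.

\begin{lemma}\label{L:regular}
\begin{enumerate}
\item[(a)] The pair $(a,q)$ is regular if and only if $A\to A_1\oplus A_2$ is bounded below.
\item[(b)] In that case the three principal ideals above are strictly finite, and $0\to A\to A_1\oplus A_2\to A_{12}\to0$ is exact with strict maps.
\item[(c)] If $A$ is strictly noetherian and the ideal $(T-a)$ of $A\{T^\pm/q\}$ is strictly finite, then $(a,q)$ is regular.
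\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $A\to A_1\oplus A_2$ is bounded below. Let $y=\sum y_iT^i$ and $z=(T-a)y$. Separating nonnegative and negative powers gives
\[
(T-a)y_{\ge0}=z_{\ge0}-y_{-1},\qquad (1-aU)(Ty_{<0})=z_{<0}+y_{-1}.
\]
So $y_{-1}$ has norm at most $|z|$ in both $A_1$ and $A_2$, whence $|y_{-1}|\le c|z|$. Applying this to all $T^jy$ gives $|y|\le c|z|$.

Conversely, let $(a,q)$ be regular. The three ideals are then strictly finite. The sequence
\[
0\to A\to A\{T/q\}\oplus A\{U/q^{-1}\}\to A\{T^\pm/q\}\to0
\]
is split exact, and it maps the direct sum of the first two ideals onto the third by a bijection with bounded inverse. Passing to quotients proves (b) and the rest of (a).

For (c), we need only show that $(T-a)y=0$ implies $y=0$. We have $y_{i-1}=ay_i$, so the ideals $y_iA$ increase and are all equal to one ideal $J$ for large $i$. Fix such an index $n$. For $i\ge0$, write $y_{n-i}=b_iy_n$ with $|b_i|\le c|y_{n-i}|$. Then $b_i$ acts on $J$ as $a^i$, so $y_n=b_iy_{n+i}$. Hence $|y_n|\le c|y_{n-i}||y_{n+i}|$, which tends to $0$ because $|y_j|q^j\to0$ as $j\to\pm\infty$. Thus $J=0$.
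\end{proof}

\begin{defn}
We say that $A$ is an \emph{$H$-Kiehl ring} if every $H$-Laurent localization $B$ of $A$ is strictly noetherian and every pair in $B\times H$ is regular.
\end{defn}

\begin{lemma}\label{L:kiehl rings}
Every $H$-strongly noetherian ring is $H$-Kiehl, and so is every quotient of an $H$-Kiehl ring.
\end{lemma}
\begin{proof}
The $H$-strongly noetherian property passes to $H$-Laurent localizations $B$ and to $B\{T^\pm/q\}$ for $q\in H$. So the first claim follows from Lemmas~\ref{L:strong strict} and~\ref{L:regular}(c). For the second, let $B$ be $H$-Kiehl and $I$ an ideal. Then $(B/I)_i=B_i/IB_i$. The ideal $(I,T-a)$ of $B\{T^\pm/q\}$ is strictly finite because $(T-a)$ is and $B_{12}$ is strictly noetherian. So Lemma~\ref{L:regular}(c) applies to $B/I$.
\end{proof}

We recall three facts from \cite[Lemmas~7.4, 7.10, 7.11]{reified}; for Huber's spectrum, see \cite[\S 2.4]{kl1}. First, the ring of a rational subspace depends only on the subspace, and a composite of rational localizations is rational. Second, a presheaf is a sheaf without higher cohomology on rational subspaces if it has exact augmented \v{C}ech complexes for simple Laurent coverings of all rational subspaces. Third, a property of finite rational coverings holds in general if it holds for these coverings, is transitive, and can be checked on refinements.

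\begin{theorem}\label{T:kiehl}
Let $(A,A^{\Gr})$ be an affinoid Banach ring, and put $X=\Spra(A,A^{\Gr})$ and $H=\RR^+$. Consider the following conditions.
\begin{enumerate}
\item[(a)] The ring $A$ is $H$-Kiehl.
\item[(b)] The presheaf $\calO$ on $X$ is a sheaf. For every rational subspace $Y$ with ring $B$, the functor $M\mapsto M\otimes_B\calO_Y$ is an equivalence from finite $B$-modules to coherent $\calO_Y$-modules. Its quasi-inverse is $H^0$, and the higher cohomology of coherent $\calO_Y$-modules vanishes.
\item[(c)] The presheaf $\calO$ is a sheaf and $A$ is stably noetherian.
\end{enumerate}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c). If $A$ has a multiplicative pseudouniformizer $\varpi$, the three conditions are equivalent, and the same holds for $X=\Spa(A,A^+)$ and $H=|\varpi|^\ZZ$.
\end{theorem}
\begin{proof}
Every rational localization is an $H$-Laurent localization. Indeed, to impose $|f_i|\le q_i|f_0|$, first impose $|f_0|\ge q$ for $q$ small and then $|f_i/f_0|\le q_i$.

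Assume (a). By Lemmas~\ref{L:flat} and~\ref{L:regular}(b), restriction maps between rational subspaces are flat. So the sequence in Lemma~\ref{L:regular}(b) stays exact after tensoring with a finite module $M$. Hence $V\mapsto M\otimes_B\calO(V)$, for $V\subseteq Y$ rational, is an acyclic sheaf. It follows that $\calO$ is coherent and that the functor in (b) is fully faithful.

It remains to glue finite modules $M_1,M_2,M_{12}$ along the covering given by a pair $(a,q)$ in $B$. Let $M$ be the kernel of the difference map $M_1\oplus M_2\to M_{12}$. Take $v\in M_2$ and $\epsilon>0$. The image of $B_1[a^{-1}]$ is dense in $B_{12}$, so there are $n\ge0$ and $v'\in M_1$ with $|a^nv-v'|\le\epsilon q^n$ in $M_{12}$. By Lemma~\ref{L:cartan}, there are $w_i\in M_i$ of norm at most $c\epsilon q^n$ with $(v'-w_1,a^nv-w_2)\in M$. Since $|a^{-n}w_2|\le c\epsilon$, the submodule of $M_2$ generated by $M$ is dense, and so equals $M_2$. The same argument with the indices exchanged and $n=0$ shows that $M$ generates $M_1$.

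Choose finitely many elements of $M$ generating both modules. By flatness, their modules of relations again form a glueing datum, to which the last paragraph applies. So the original datum comes from the cokernel of a matrix over $B$. This proves (b).

Under (b), the category of finite $B$-modules has kernels. If $K$ is the kernel of $B\to B/I$ in this category, then $K=\Hom(B,K)=I$, so $I$ is finitely generated. This proves (c).

Finally, if $\varpi$ exists and (c) holds, each $B\to B_1\oplus B_2$ is injective with closed image. Lemmas~\ref{L:omt} and~\ref{L:regular}(a) then give (a).
\end{proof}

\section{Criteria for finite generation}

Throughout this section, $S$ is a complete Tate ring with a ring of definition $\calS$ containing a topologically nilpotent unit $t$ of $S$. We norm $S$ by $|x|=\inf\{2^{-n}:x\in t^n\calS\}$, so that Lemma~\ref{L:omt} applies. We call $f\in S$ regular if $(f,1)$ is.

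By Cohen's theorem, a nonnoetherian ring has an ideal which is maximal among those that are not finitely generated, and any such ideal is prime. The first lemma says that this failure of finiteness persists away from a thin tube around any smaller closed subset.

\begin{lemma}\label{L:contraction}
Let $P$ be maximal among the ideals of $S$ that are not finitely generated, and let $g\in P$ and $b\in S\setminus P$. Then for large $k$, the ring $S\{U\}/(1-t^{-k}bU,\,g)$ is not noetherian.
\end{lemma}
\begin{proof}
By maximality and Lemma~\ref{L:omt}, the ideal $P+bS$ is strictly finite. So there are $p_1,\dots,p_l\in P$ and $c_0>0$ such that each $x\in P$ equals $\sum h_ip_i+bx'$ with $|h_i|,|x'|\le c_0|x|$. As $P$ is prime, $x'\in P$. Take $k$ with $2^k\ge2c_0$ and put $f=t^{-k}b$. Iterating $n$ times gives
\begin{equation}\label{eq:first}
x=\sum h_ip_i+f^nx_n,\qquad x_n\in P,\quad|x_n|\le2^{-n}|x|,\quad |h_i|\le c(n)|x|,
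\end{equation}
with $c(n)$ independent of $x$.

Suppose that $S\{U\}/(1-fU,g)$ is noetherian. Then the ideal generated by $P$ and $1-fU$ is strictly finite. After enlarging the list of $p_i$, each $x\in P$ therefore equals $\sum h_i(U)p_i+(1-fU)\sum y_nU^n$, with all coefficients of norm at most $c_1|x|$. Comparing coefficients of powers of $U$ gives
\begin{equation}\label{eq:second}
f^nx=\sum h'_ip_i+y_n,\qquad y_n\in P,\quad |y_n|\le c_1|x|,\quad|h'_i|\le c'(n)|x|.
\end{equation}
Fix $n$ with $2^n\ge2c_1$, and apply \eqref{eq:second} to the element $x_n$ of \eqref{eq:first}. Then each $x\in P$ is a combination of the $p_i$ with coefficients of norm at most $c|x|$, plus an element of $P$ of norm at most $|x|/2$. By iteration, the $p_i$ generate $P$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:glue}
Let $f\in S$ be regular, with localizations $S_1,S_2,S_{12}$. Let $g\in S$, and suppose that in each $S_*$ the element $g$ is a nonzerodivisor and $S_*/(g)$ is noetherian. Then the same is true in $S$.
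\end{lemma}
\begin{proof}
Since $S$ injects into $S_1\oplus S_2$, the element $g$ is a nonzerodivisor. The rings $C_*=S_*/(g)$ are strictly noetherian Banach rings by Lemma~\ref{L:omt}. By regularity,
\[
C_{12}=C_1\{U\}/(1-fU)=C_2\{T\}/(T-f),
\]
so $C_{12}$ is flat over $C_1$ and $C_2$ by Lemma~\ref{L:flat}.

Let $J\ni g$ be an ideal of $S$, and choose $p_1,\dots,p_l\in J$ generating $JC_1$ and $JC_2$. Let $N_*\subseteq C_*^l$ be the module of relations among the $p_i$. By flatness and Lemma~\ref{L:cartan}, $N_1\oplus N_2\to N_{12}$ is surjective.

Given $x\in J$, choose $h_i\in S_i^l$ with $x\equiv h_i\cdot p\pmod g$ for $i=1,2$. Correcting by lifts of relations, we may assume that $h_1\equiv h_2\pmod g$ over $S_{12}$. Since $S_1\oplus S_2\to S_{12}$ is surjective, a further correction by multiples of $g$ gives $h_1=h_2$. These vectors now come from some $h\in S^l$. We have $x-h\cdot p=gy_i$ in $S_i$, and $y_1=y_2$ in $S_{12}$ because $g$ is a nonzerodivisor there. Hence $x\in(p_1,\dots,p_l,g)$.
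\end{proof}

\begin{defn}
An $\calS$-algebra $\calS'$ is \emph{$t$-smooth} (resp.\ \emph{$t$-\'etale}) if it is $t$-adically complete and $\calS'/(t^N)$ is smooth (resp.\ \'etale) over $\calS/(t^N)$ for all $N$. It is then $t$-torsion-free. Each \'etale algebra over $\calS/(t)$ lifts uniquely to a $t$-\'etale $\calS$-algebra. We denote inversion of $t$ by passing from script to roman letters, as in $S'=\calS'[1/t]$.
\end{defn}

\begin{lemma}\label{L:descent}
\begin{enumerate}
\item[(a)] If $\calS'$ is $t$-smooth over $\calS$, regular elements of $S$ are regular in $S'$.
\item[(b)] Let $I\subseteq\calS$ be a finitely generated ideal. Suppose that each prime of $\calS$ containing $(t,I)$ lifts to a $t$-\'etale algebra $\calS'$ for which $S'/IS'$ is noetherian. Then $S/IS$ is noetherian.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $k$ with $t^kf\in\calS$. Then $f$ is regular if and only if, for some $N\ge1$, the annihilator of $t^k(T-f)$ in $(\calS/(t^N))[T^{\pm1}]$ is contained in $(t)$. This condition is preserved by flat base change, which proves (a).

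In (b), finitely many of the given algebras cover $V(t,I)$, since \'etale maps are open. Adjoin the completions of $\calS[1/h]$ for $h$ in a finite generating set of $I$, and take the product. We obtain a single $\calS'$, faithfully flat over $\calS$ modulo every $t^N$, with $S'/IS'$ noetherian.

Let $J\supseteq I$ be an ideal of $S$, and choose $p_1,\dots,p_l\in J\cap\calS$ generating $JS'$. By Lemma~\ref{L:omt}, there is $N$ such that $t^Nx\in\sum p_i\calS'$ for all $x\in J\cap\calS$. By faithful flatness modulo $t^{N+1}$, we have $t^Nx=\sum h_ip_i+t^{N+1}x'$ with $h_i,x'\in\calS$. Necessarily $x'\in J$. By iteration, the $p_i$ generate $J$.
\end{proof}

\section{D\'evissage over a graded ring}

Throughout this section, $\Gamma$ is a finitely generated free abelian group and $R$ is a $\Gamma$-graded ring. The grading will record the radii of weighted Tate algebras. For $\Gamma=0$, the results are those of \cite[\S I.1]{rg}.

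\begin{defn}
A prime of $R$ is \emph{fixed} if it contains $R_\gamma$ for all $\gamma\ne0$. For an (ungraded) $R$-algebra $Q$, let $Q^\sharp$ be the group ring $Q[\Gamma]$, made into a graded $R$-algebra by sending $x\in R_\gamma$ to $x[\gamma]$.

This construction commutes with base change along graded maps $R\to R'$. In particular, the fiber of $Q^\sharp$ at a fixed prime $\frakz$ is $(Q\otimes_R\kappa(\frakz))[\Gamma]$. If $Q$ is smooth over $R$, then so is $Q^\sharp$, because $R\to R^\sharp$ differs from the usual inclusion $R\to R[\Gamma]$ by an automorphism of $R[\Gamma]$.

A \emph{standard extension} of $R$ is a graded ring $(R[X]/(f))[1/f'h]$, where $f,h\in R_0[X]$, the polynomial $f$ is monic, and $X$ has degree $0$.
\end{defn}

\begin{lemma}\label{L:connected}
Let $Q$ be a smooth $R$-algebra and $\fraks$ a prime of $Q$ over a fixed prime $\frakz$. There exist a standard extension $R'$ and $w\in Q\otimes_RR'$ such that $Q'=(Q\otimes_RR')[1/w]$ has a prime over $\fraks$ and all fibers of $Q'^\sharp$ over $R'$ are geometrically integral.
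\end{lemma}
\begin{proof}
We may assume that $R$ is of finite type over $\ZZ$. Then $R_0$ is noetherian and $R$ is of finite type over $R_0$. The locus of geometrically integral fibers is constructible \cite[9.7.7]{ega4}, so by \cite[8.3.4]{ega4} we may replace $R_0$ by its strict henselization at $\frakz\cap R_0$ and look only for $w$. (Here we use that standard \'etale neighborhoods are cofinal.) Now $\frakz$ is maximal, has separably closed residue field, and contains every proper graded ideal. After inverting an element outside $\fraks$, the ring $Q/\frakz Q$ is a domain. So the fiber of $Q^\sharp$ at $\frakz$ is geometrically integral.

For a prime $\frakp$ of $R$, let $\frakp^*$ be the prime generated by its homogeneous elements. Suitable geometric points over $\frakp$ and $\frakp^*$ differ by a character of $\Gamma$, so the corresponding geometric fibers of $Q^\sharp$ are isomorphic. It is therefore enough to consider graded primes. These are contained in $\frakz$, so by flatness their fibers are nonempty, and they remain so whenever we invert an element outside $\fraks$.

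We claim that for each graded prime $\frakq$, we can make the fiber at $\frakq$ geometrically irreducible by inverting such an element. Granting this, constructibility gives $x\notin\frakq$ such that the same holds at all primes containing $\frakq$ but not $x$. Choose a homogeneous component $x_\gamma\notin\frakq$. Every graded prime containing $\frakq$ at which the property still fails contains one of the finitely many minimal primes over $(\frakq,x_\gamma)$. These are graded, so noetherian induction finishes the proof.

To prove the claim, use Zorn's lemma to choose a $\Gamma$-graded domain $\tilde R$ which is integral over $R/\frakq$ and maximal for this property. The integral closure of a graded ring in a graded overring is graded \cite[Theorem~2.3.2]{hs}. So $\tilde R$ is integrally closed in every graded domain containing it. In particular it is normal, since inverting its nonzero homogeneous elements gives a Laurent polynomial ring over a field.

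Each $x\in\tilde R_\gamma$ satisfies a monic equation whose other coefficients have degrees $\gamma,2\gamma,\dots$. For $\gamma\ne0$, this shows that $x$ lies in every prime over $\frakz$. For $\gamma=0$, it shows that the domain $\tilde R_0$ is integral over the henselian ring $R_0$, hence local. So $\tilde R$ has exactly one prime over $\frakz$.

The smooth $\tilde R$-algebra $Q^\sharp\otimes_R\tilde R$ is a finite product of normal domains, which are graded because minimal primes are. The ring $\tilde R$ is integrally closed in each factor, so each factor has geometrically irreducible generic fiber. The fiber over $\frakz$ is connected, so it meets only one factor. Let $\fraka$ be the kernel of the map from $Q^\sharp$ to the product of the other factors. By integrality, $V(\fraka)$ is the image of the spectrum of that product, so it does not contain $\fraks[\Gamma]$. As $\fraka$ is graded, it is generated by $\fraka\cap Q$. Inverting an element of $(\fraka\cap Q)\setminus\fraks$ removes the other factors and proves the claim.
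\end{proof}

\begin{lemma}\label{L:devissage}
Let $C$ be an $R$-algebra of finite type and $\frakc$ a prime of $C$ over a fixed prime. Let $e$ be the dimension of the fiber at $\frakc$. Then there exist
\begin{itemize}
\item an element $y\in C\setminus\frakc$ and a map $R[T_1,\dots,T_e]\to C[1/y]$;
\item a standard extension $R'$ and an \'etale $R'[T_1,\dots,T_e]$-algebra $Q$ such that $Q^\sharp$ has geometrically integral fibers over $R'$;
\item a direct factor of $C[1/y]\otimes_{R[T_1,\dots,T_e]}Q$ which is finite over $Q$ and has a prime over $\frakc$.
\end{itemize}
\end{lemma}
\begin{proof}
Some $C[1/y]$ is quasi-finite over $R[T_1,\dots,T_e]$ \cite[Tag~00QE]{stacks}. After an \'etale base change $R[T_1,\dots,T_e]\to Q$, a quasi-finite algebra acquires a finite direct factor having a prime over any given one \cite[Tag~00UJ]{stacks}. Apply Lemma~\ref{L:connected} to $Q$ at the image of this prime.
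\end{proof}

\section{The Hilbert basis theorem}

We treat weighted Tate algebras by viewing them as graded Tate rings.

\begin{defn}\label{D:model}
Let $B$ be a Banach ring, $\Gamma$ a free abelian group of finite rank $m$, and $r:\Gamma\to H$ a homomorphism. Let $E=B\{\Gamma\}$ be the completion of $B[\Gamma]$ for the norm $\sum b_\gamma[\gamma]\mapsto\max|b_\gamma|r(\gamma)$. The elements $b[\gamma]$ are called homogeneous.

A \emph{model of rank $m$ over $B$} consists of such an $E$, a homogeneous topologically nilpotent unit $t\in E$, and a ring of definition $\calE\ni t$ which is closed under taking homogeneous components. Given $t$, one can take for $\calE$ the ring generated by $t$ and the unit ball. The rings $\calE/(t^N)$ are $\Gamma$-graded, and we put $R=\calE/(t)$. Since $t$ is a topologically nilpotent unit, a subset of $E$ is topologically bounded if and only if it is bounded in norm.
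\end{defn}

\begin{defn}
Let $f,h\in B[X]$ with $f$ monic, and suppose that the powers of each coefficient of $f$ and $h$ are bounded in norm. Write $B_{f,h}$ for the localization of $B[X]/(f)$ at $|f'h|\ge1$. A class $\calC$ of Banach rings is \emph{admissible} if each $B\in\calC$ satisfies the following conditions.
\begin{enumerate}
\item[(i)] The ring $B$ is strictly noetherian, and all pairs in $B\times H$ are regular.
\item[(ii)] The $H$-Laurent localizations of $B$ belong to $\calC$.
\item[(iii)] There is a dense subring $B^\flat\subseteq B$ such that $B_{f,h}\in\calC$ for all $f,h\in B^\flat[X]$ as above.
\end{enumerate}
\end{defn}

\begin{remark}\label{R:operations}
Models over members of an admissible class are stable under two operations.
\begin{enumerate}
\item[(a)] Let $f=a[\gamma]$ be homogeneous and put $q=r(\gamma)^{-1}$. The substitution $T\mapsto T[\gamma]$ identifies $E\{T^\pm\}$ with $B\{T^\pm/q\}\{\Gamma\}$ and sends $T-f$ to $[\gamma](T-a)$. So $f$ is regular, and the localizations $E_*$ for $(f,1)$ are the rings $B_*\{\Gamma\}$ for $(a,q)$. The images of $\calE\{T\}$, $\calE\{U\}$, $\calE\{T^\pm\}$ in these rings are models. We call them \emph{homogeneous localizations} of $\calE$.
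\item[(b)] Given a standard extension $R'$ of $R$, lift its defining polynomials to $f,h$ with coefficients in $\calE\cap B^\flat$. This is possible because $t\calE\cap B$ is open in $B$. The $t$-adic completion of $(\calE[X]/(f))[1/f'h]$ is then a model over $B_{f,h}$, which is $t$-\'etale over $\calE$ with reduction $R'$.
\end{enumerate}
\end{remark}

The next lemma supplies a replacement for the coefficients of a power series. It rests on the theorem of Raynaud and Gruson that a smooth algebra with geometrically integral fibers is a projective module \cite[Proposition~I.3.3.1]{rg}.

\begin{lemma}\label{L:coefficients}
Let $\calE$ be a model and $\calS$ a $t$-smooth $\calE$-algebra such that $(\calS/(t))^\sharp$ has geometrically integral fibers over $R$. There is a family $(b_i)$ in $\calS$ such that each $g\in\calS$ has an expansion $g=\sum a_ib_i$, with $a_i\in\calE$ homogeneous and tending to $0$, with the following property.

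Let $\calE'$ be an iterated homogeneous localization of $\calE$, and put $\calS'=\calS\widehat\otimes_\calE\calE'$. Suppose that some $a_j$ is invertible in $E'$ and that $a_i/a_j\in\calE'$ for all $i$. Then $g'=g/a_j$ is a nonzerodivisor of $\calS'$. Moreover, the fibers of $\calS'/(t)$ at fixed primes of $R'=\calE'/(t)$ are domains in which $g'\neq0$.
\end{lemma}
\begin{proof}
Let $(b_i,\gamma_i)$ run over $\calS\times\Gamma$, and put $M_N=(\calS/(t^N))^\sharp$. This is a projective graded module over $\calE/(t^N)$. Let $F_N$ be the free graded module with basis elements $\epsilon_i$ of degree $\gamma_i$. Map it onto $M_N$ by $\epsilon_i\mapsto b_i[\gamma_i]$. Since $F_{N+1}\to F_N\times_{M_N}M_{N+1}$ is surjective, we may choose compatible graded splittings $\sigma_N:M_N\to F_N$. Define the $a_i$ by $\lim_N\sigma_N(g[0])=\sum a_i\epsilon_i$. Then $a_i$ has degree $-\gamma_i$, the $a_i$ tend to $0$, and $g=\sum a_ib_i$.

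In the situation of the lemma, $g'=\sum(a_i/a_j)b_i$ belongs to $\calS'$. Choose $N$ with $t^{N-1}\in a_j\calE'$. The $\epsilon_j$-coordinate of $\sigma_N$ gives, by base change, a linear form $\varphi$ on $(\calS'/(t^N))^\sharp$. It satisfies
\[
a_j\varphi(g'[\gamma_j])=\varphi(g[0])=a_j\quad\text{in }\calE'/(t^N).
\]
Hence $\varphi(g'[\gamma_j])\equiv1\pmod t$. So $g'$ is nonzero in every fiber of $(\calS'/(t))^\sharp$ over $R'$, and these fibers are domains. At fixed primes, this gives the last assertion.

An element of a flat algebra of finite presentation which is a nonzerodivisor in every fiber is a nonzerodivisor \cite[11.3.7]{ega4}. So $g'$ is a nonzerodivisor in $\calS'/(t)$, and therefore in $\calS'$.
\end{proof}

\begin{prop}\label{P:admissible}
Every member of an admissible class $\calC$ is $H$-strongly noetherian.
\end{prop}
\begin{proof}
We show by induction on $m$ that $E$ is strongly noetherian for every model of rank $m$ over a member of $\calC$. This suffices. Indeed, given $B\in\calC$ and $r_1,\dots,r_n\in H$, take $\Gamma=\ZZ^{n+1}$ with radii $r_1,\dots,r_n,s$, where $s\in H$ and $s<1$. The last variable can serve as $t$. Then
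\[
E\{T_1,\dots,T_n\}\cong B\{T_1/r_1,\dots,T_n/r_n\}\{\Gamma\},
\]
and a ring $C$ is noetherian when $C\{\Gamma\}$ is, by taking constant terms.

Fix $m$ and assume the claim in smaller ranks. For $e\ge0$, consider the following statement.
\begin{quote}
$(*_e)$ Let $\calE$ be a model of rank $m$ over a member of $\calC$, let $\calD$ be a $t$-smooth $\calE$-algebra, and let $I\subseteq\calD$ be a finitely generated ideal. If the fibers of $\calD/(t,I)$ at the fixed primes of $R$ have dimension less than $e$, then $D/ID$ is noetherian.
\end{quote}
For $e=0$, the condition means that these fibers are empty. The claim in rank $m$ follows from $(*_{n+1})$ with $\calD=\calE\{T_1,\dots,T_n\}$ and $I=0$. We prove $(*_e)$ by induction on $e$.

\emph{Step 1: primes which are not fixed.} Let $u\in\calE$ be homogeneous of degree $\gamma\ne0$, and let $E'=B'\{\Gamma\}$ be the localization at $|u|\ge1$. Both $u$ and $u^{-1}$ are power-bounded in $E'$. Choose $\Gamma'\subset\Gamma$ of rank $m-1$ with $\Gamma'\cap\ZZ\gamma=0$. Then $E'$ is finite free over $B'\{\Gamma'\oplus\ZZ\gamma\}$, and $T\mapsto u$ identifies the latter with $B'\{\Gamma'\}\{T^\pm\}$. For suitable $k>0$ and $l$, the element $t^ku^l$ is a homogeneous topologically nilpotent unit of $B'\{\Gamma'\}$. So $E'$ is strongly noetherian by the induction on $m$.

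For $\calD$ as in $(*_e)$, let $\calD'$ be the completion of $\calD[1/u]$. Then $D'$ is topologically of finite type over $E'$, hence noetherian. Thus the hypothesis of Lemma~\ref{L:descent}(b) holds at every prime of $\calD/(t)$ whose image in $\Spec R$ is not fixed. This proves $(*_0)$.

\emph{Step 2: smooth algebras.} Assume $(*_e)$. Let $\calS$ be as in Lemma~\ref{L:coefficients}, over a model of rank $m$ over $B\in\calC$, and of relative dimension at most $e$. We show that $S$ is noetherian.

Fix $g=\sum a_ib_i\in\calS$. Let $\calE'$ be an iterated homogeneous localization such that some $a_j$ is invertible in $E'$. We claim that $g$ is a nonzerodivisor in $S'$ and that $S'/(g)$ is noetherian. Only finitely many indices $i$ have $a_i/a_j\notin\calE'$, and we induct on their number. If there are none, then by Lemma~\ref{L:coefficients}, $g'$ is a nonzerodivisor and the fibers of $\calS'/(t,g')$ at fixed primes have dimension less than $e$. So $(*_e)$ applies.

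Otherwise, take such an $i$ and put $f=a_i/a_j$. This element is regular in $S'$ by Remark~\ref{R:operations}(a) and Lemma~\ref{L:descent}(a). The rings $S'_1,S'_2,S'_{12}$ arise by base change from the corresponding homogeneous localizations of $\calE'$. Over $|f|\le1$ and over $|f|=1$, the number of exceptional indices drops. Over $|f|\ge1$, it drops if we replace $a_j$ by $a_i$, which is invertible there. Lemma~\ref{L:glue} now proves the claim.

Suppose that $S$ is not noetherian, and let $P$ be as in Lemma~\ref{L:contraction}. Suppose first that some $g\in P\cap\calS$ has a coefficient $a_j\notin P$. For every $k$, the element $t^{-k}a_j$ is homogeneous, hence regular in $S$. So $S\{U\}/(1-t^{-k}a_jU)$ is a ring $S'$ as in the claim. Its quotient by $g$ is noetherian, contradicting Lemma~\ref{L:contraction}.

Hence all coefficients of all $g\in P\cap\calS$ have the form $x_i[-\gamma_i]$, with $x_i$ in the preimage $\frakp$ of $P$ in $B$. The ideal $\frakp$ is strictly finite, so $x_i=\sum_lp_lx_{il}$ for fixed generators $p_l$ and some $x_{il}$ with $|x_{il}|\le c|x_i|$. Then $g=\sum_lp_l\sum_ix_{il}[-\gamma_i]b_i$, and the inner sums converge. So $P=\frakp S$ is finitely generated, again a contradiction.

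\emph{Step 3: $(*_e)$ implies $(*_{e+1})$.} Let $\calD,I$ be as in $(*_{e+1})$. By Step 1, it suffices to verify the hypothesis of Lemma~\ref{L:descent}(b) at a prime $\frakc$ of $C=\calD/(t,I)$ lying over a fixed prime. Apply Lemma~\ref{L:devissage}, obtaining $e'\le e$ variables and data $y,R',Q$. After replacing $\calD$ by a completed localization, we may assume that $y=1$. Lift the map $R[T_1,\dots,T_{e'}]\to C$ to a map $\calE\{T_1,\dots,T_{e'}\}\to\calD$.

Lift $R'$ to a model $\calE'$ by Remark~\ref{R:operations}(b), and lift $Q$ to a $t$-\'etale $\calE'\{T_1,\dots,T_{e'}\}$-algebra $\calS$. By Step 2, $S$ is noetherian. Let $\calD'$ be the completed localization of $\calD\widehat\otimes_{\calE\{T_1,\dots,T_{e'}\}}\calS$ at a lift of the idempotent defining the direct factor in Lemma~\ref{L:devissage}. Then $\calD'$ is $t$-\'etale over $\calD$ and has a prime over $\frakc$. Moreover, $\calD'/(t,I)$ is finite over $\calS/(t)$. Since $I$ is finitely generated and $\calS$ and $\calD'$ are complete, successive approximation shows that $\calD'/I\calD'$ is finite over $\calS$. So $D'/ID'$ is noetherian.
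\end{proof}

\begin{theorem}\label{T:main}
For any Banach ring $A$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The ring $A$ is $H$-strongly noetherian.
\item[(b)] Let $n\ge0$, let $r_1,\dots,r_n\in H$, and let $f_1,\dots,f_n$ be elements of $A\{T_1/r_1,\dots,T_n/r_n\}$ such that $\det(\partial f_i/\partial T_j)$ is invertible modulo $(f_1,\dots,f_n)$. Then every ideal containing $f_1,\dots,f_n$ is strictly finite.
\item[(c)] Every finite free $A$-algebra is $H$-Kiehl.
\end{enumerate}
If $A$ has a multiplicative pseudouniformizer $\varpi$, then (b) just says that the quotients by $(f_1,\dots,f_n)$ are noetherian, and the conditions are also equivalent to the following one.
\begin{enumerate}
\item[(d)] The ring $A\{T\}$ is $H$-Kiehl.
\end{enumerate}
\end{theorem}
\begin{proof}
The restatement of (b) is Lemma~\ref{L:omt}(b). Condition (a) passes to weighted Tate algebras and finite free algebras, so it implies the others by Lemmas~\ref{L:strong strict} and~\ref{L:kiehl rings}. For each converse, we exhibit an admissible class containing $A$ and apply Proposition~\ref{P:admissible}.

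Under (b), take the class of quotients $B=A\{T_1/r_1,\dots,T_n/r_n\}/(f_1,\dots,f_n)$ occurring there. They are strictly noetherian Banach rings. For such a $B$ and $q\in H$, the rings
\begin{gather*}
B\{T/q\}/(T-a),\qquad B\{U/q^{-1}\}/(1-aU),\\
B\{T/q,U/q^{-1}\}/(TU-1,T-a),\qquad B\{X,U\}/(f,1-f'hU)
\end{gather*}
again have presentations with invertible Jacobian. In particular, the displayed ideals are strictly finite. The first two rings give (ii), and the third gives (i) by Lemma~\ref{L:regular}(c). The last is $B_{f,h}$, which gives (iii).

Under (c), take the class of $H$-Laurent localizations $B$ of finite free $A$-algebras $A'$. Only (iii) requires proof. Let $B^\flat$ consist of the fractions $x/s$ with $x,s\in A'$ and $s$ invertible in $B$. This subring is dense, by induction on the number of localization steps: over $|a|\ge q$, a good enough approximation $x/s$ to $a$ is invertible, with inverse close to $a^{-1}$. Given a monic $f\in B^\flat[X]$, let $s$ be a common denominator of its coefficients. Then $s^{\deg f}f(Y/s)$ lifts to a monic $\tilde f\in A'[Y]$. The ring $B[X]/(f)=B\otimes_{A'}A'[Y]/(\tilde f)$ is an $H$-Laurent localization of the finite free $A$-algebra $A'[Y]/(\tilde f)$. Hence so is $B_{f,h}$.

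Under (d), take the class of Banach $A$-algebras $B$ for which $\varpi$ is multiplicative and $B\{T\}$ is $H$-Kiehl. Condition (i) holds by Lemma~\ref{L:kiehl rings}, and (ii) holds because $B_i\{T\}=B\{T\}_i$. For (iii), choose a ring of definition $\mathcal{B}$ of $B$ containing $\varpi$ and the coefficients of $f$ and $h$. The $\mathcal B[T]$-algebras
\[
\mathcal B[T,X,1/f'h]/(f)\qquad\text{and}\qquad\mathcal B[T,X,1/f'h]/(f-\varpi T)
\]
are \'etale and agree modulo $\varpi$. So their $\varpi$-adic completions are isomorphic. After inverting $\varpi$, the first completion is $B_{f,h}\{T\}$, and the second is the localization of $B\{X\}$ at $|f'h|\ge1$ and $|f/\varpi|\le1$. The isomorphism is bounded in both directions because $\varpi$ is multiplicative. So $B_{f,h}\{T\}$ is $H$-Kiehl.
\end{proof}

The statements in the introduction follow by combining Theorems~\ref{T:kiehl} and~\ref{T:main}, with $H=\RR^+$ or $H=|\varpi|^\ZZ$. In the latter case, rescaling by powers of $\varpi$ makes all radii equal to $1$.

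\section{A Kiehl ring which is not strongly noetherian}\label{sec:example1}

We now show that the finite free algebras in Theorem~\ref{T:main}(c) cannot be replaced by $A$ alone. Throughout this section, fix any field $k$.

\begin{defn}
Put $k_1=k(y_1,z_1,y_2,z_2,\dots)$ and $L=k_1(\pi)$. Let $\ord$ be the $\pi$-adic valuation on $k_1((\pi))$. Let $u\in k[[\pi]]$ be the root of $\pi T^2-T+1$. This polynomial is irreducible over $L$, so $L'=L(u)$ is a quadratic extension of $L$. Put $w(b)=1+\max\{0,-\ord b\}$ for $b\in L'^\times$, and $w(0)=0$. For $x=\sum x_it^i\in L'((t))$, put
\[
|x|=\max\{2^{-i}:x_i\ne0\},\qquad|x|_w=\sup_i w(x_i)2^{-i}.
\]
Choose $u_j\in k[\pi]$ with $\ord(u-u_j)\ge3^j$. Let $\delta:L[t^{\pm1}]\to L[t^{\pm1}]e_1\oplus L[t^{\pm1}]e_2$ be the $k(\pi)[t^{\pm1}]$-linear derivation with
\[
\delta y_j=t^{-j}\pi^{3^j}e_1,\qquad\delta z_j=t^{-j}(e_2-u_je_1).
\]
Let $F$ be the completion of $L[t^{\pm1}]$ for the ring norm $\|x\|=\max\{|x|_w,|\delta x|\}$. It is a Banach algebra over $k((t))$.
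\end{defn}

\begin{theorem}\label{T:example1}
The ring $F$ is a field. Both $\Spra(F,\Gr F)$ and $\Spa(F,F^\circ)$ satisfy the three conditions of Theorem~\ref{T:kiehl}. However, $F\{T\}$ is not noetherian.
\end{theorem}
\begin{proof}
We first show that $F\to L((t))$ is injective. The completion of $L[t^{\pm1}]$ for $|\cdot|_w$ embeds in $L((t))$. So we must show that if $|x_n|_w\to0$ and $\delta x_n\to v\in L((t))^2$, then $v=0$. Define an injective $L$-linear map $\lambda:L^2\to L'$ by $e_1\mapsto1$ and $e_2\mapsto u$. Write $x_n=\sum_ix_{n,i}t^i$ and $v=\sum_i v_it^i$, and fix $i$. For large $n$,
\[
\lambda(v_i)=\sum_j\Big(\pi^{3^j}\frac{\partial x_{n,i+j}}{\partial y_j}+(u-u_j)\frac{\partial x_{n,i+j}}{\partial z_j}\Big).
\]
The partial derivatives do not decrease $\ord$. Once $|x_n|_w\le1$, the $j$-th term therefore has order at least $3^j-2^{i+j}$. It vanishes unless $2^{i+j}|x_n|_w\ge1$. Letting $n\to\infty$ gives $\lambda(v_i)=0$, so $v=0$.

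For $b\in L$, we have $\|b^n\|\le\max\{w(b^n),|\delta b|\}$ and $w(b^n)\le nw(b)$. So $bt^i$ is topologically nilpotent for $i>0$, and $b$ is power-bounded if $\ord b\ge0$. By approximation, every $x\in F$ with $|x|<1$ is topologically nilpotent. Thus every nonzero element of $F$ has the form $bt^i(1+x)$ with $x$ topologically nilpotent, and $F$ is a field.

It also follows that a point of either spectrum is determined by whether the value of $\pi$ is $1$ or infinitesimally less than $1$. There are thus at most two points, and the only possible nonempty proper open subset is $\{|\pi|\ge1\}$. Every open covering of a nonempty open set contains that set, so $\calO$ is a sheaf.

Let $F_2$ be the localization at $|\pi|\ge1$. The map $x\mapsto(x,\delta x)$ extends to a norm-decreasing homomorphism from $F_2$ to the square-zero extension $L((t))\oplus L((t))^2$. The subring $L[t^{\pm1}]$ is dense in $F_2$, and an element $x$ of it has norm at most $\inf_n\|\pi^nx\|=\max\{|x|,|\delta x|\}$ there. So this homomorphism is an isometry. Its image contains $e_1$ and $e_2$, which are the limits of the images of $t^j\pi^{-3^j}y_j$ and $t^j(z_j+\pi^{-3^j}u_jy_j)$. Hence it is surjective, and $F_2$ is artinian. This verifies condition (c) of Theorem~\ref{T:kiehl}.

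Suppose now that $F\{T\}$ is noetherian. Then $C=F\{T\}/(\pi T^2-T+1)$ is a strictly noetherian Banach ring. Map $L'[t^{\pm1}]$ to $C$ by $u\mapsto T$, and extend $\delta$ to $L'[t^{\pm1}]$ by $\delta u=0$. We claim that
\begin{equation}\label{eq:norm on C}
\|x\|_C\le\max\{|x|_w,|\delta x|\}\qquad(x\in L'[t^{\pm1}]).
\end{equation}
The domain $k[\pi,u]$ is flat over $k[\pi]$, and $L\otimes_{k[\pi]}k[\pi,u]=L'$. Let $V$ be the valuation ring of $\ord$ on $L$. Its base change $V[u]$ satisfies $V[u]/(\pi)=k_1$ and $V[u][1/\pi]=L'$, so it is the valuation ring of $\ord$ on $L'$. Hence, for $\rho>0$, the $k[\pi]$-submodules of $L[t^{\pm1}]$ defined by $|x|_w\le\rho$ and by $|\delta x|\le\rho$ base change to the submodules of $L'[t^{\pm1}]$ defined by the same conditions. By flatness, so does their intersection. An element satisfying both conditions is thus a sum $\sum x_iu^i$ with $x_i\in L[t^{\pm1}]$ and $\|x_i\|\le\rho$. This proves \eqref{eq:norm on C}.

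Put $\xi_j=t^j(z_j+\pi^{-3^j}(u_j-u)y_j)$. Then $|\xi_j|_w\le2^{-j}$ and $\delta\xi_j=e_2-ue_1$. By \eqref{eq:norm on C}, the $\xi_j$ converge to some $\xi\in C$, and $\|\pi^{-n}\xi\|_C\le1$ for all $n\ge0$. Since $\xi C$ is strictly finite, $\pi^{-n}\xi=d_n\xi$ for some bounded sequence $d_n$ in $C$.

The map $x\mapsto(x,\delta x)$ extends to a continuous homomorphism $C\to L'((t))\oplus L'((t))^2$ whose first component $\psi$ satisfies $|\psi(x)|_w\le\|x\|_C$. It sends $\xi$ to $(0,e_2-ue_1)$, so $\psi(d_n)=\pi^{-n}$. But then $\|d_n\|_C\ge n+1$, a contradiction.
\end{proof}

\section{On the number of variables}\label{sec:example2}

Finally, we show that neither a bound on the number of variables nor Huber's condition is enough for the theorems of \cite[\S 8]{reified}. Throughout this section, fix a countable field $k$ and an integer $d\ge1$. We treat two cases at once:
\begin{enumerate}
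\item[(I)] $\kappa=k(x_1,\dots,x_d)$ and $\rho_1=\dots=\rho_d=1$;
\item[(II)] $\kappa=k[x_1^{\pm1},\dots,x_d^{\pm1}]$, and $2,\rho_1,\dots,\rho_d\in\RR^+$ are multiplicatively independent.
\end{enumerate}

\begin{defn}
Grade $G=\kappa[t^{\pm1}]$ by $\RR^+$, with $x_i$ in degree $\rho_i$ and $t$ in degree $1/2$. Every nonzero homogeneous element of $G$ is invertible. For variables $T=(T_1,\dots,T_n)$, put $\Lambda=k[t^{\pm1},T]$, so that $G[T]=\kappa\otimes_k\Lambda$. An ideal $I\subseteq G[T]$ is \emph{thin} if, for each associated prime $\frakq$ of $G[T]/I$, some $x_i$ is transcendental over the image of $\Lambda$ in $G[T]/\frakq$.
\end{defn}

\begin{lemma}\label{L:generic}
Given finitely many thin ideals (in any numbers of variables), a finite-dimensional subspace $W\subset\kappa$, and an integer $D$, there is a monomial $h=x^v$ with $v\in\NN^d$ with the following property. If $I$ is one of the ideals, $w_0,\dots,w_D\in W\otimes\Lambda$, and $\sum w_lh^l\in I$, then all $w_l\in I$.
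\end{lemma}
\begin{proof}
For each of the finitely many associated primes $\frakq$, the $v\in\ZZ^d$ for which $x^v$ is algebraic over the image of $\Lambda$ form a subgroup of rank less than $d$. Choose $y=x^v$ with $v\in\NN^d$ outside all of these subgroups.

Consider the following property of a $G[T]$-module: for each finitely generated $\Lambda$-submodule $N$, the sum $\sum_{l\le D}y^{el}N$ is direct for all large $e$. It passes to submodules and, as $\Lambda$ is noetherian, to extensions. By primary decomposition, $G[T]/I$ embeds in an iterated extension of the fields $K=\Frac(G[T]/\frakq)$. So it suffices to check the property for these fields; we can then take $h=y^e$ with $e$ large.

Let $K_0\subseteq K$ be the field generated by the image of $\Lambda$. In a suitable $K_0(y)$-basis of $K$, the coordinates of the elements of $N$ are polynomials in $K_0[y]$ of bounded degree. Any $e$ exceeding the bound will do.
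\end{proof}

\begin{lemma}\label{L:filtration}
There are finite-dimensional graded subspaces $k=V_0\subseteq V_1\subseteq\cdots$ with union $\kappa$ and with $V_iV_i\subseteq V_{i+1}$, which satisfy the following conditions. Here, for $z\in G[T]$, we write $\ell(z)$ for the least $i$ with $z\in V_i\otimes\Lambda$.
\begin{enumerate}
\item[(a)] For each thin ideal $(g_1,\dots,g_l)$ there is a constant $c$ such that every $z$ in the ideal equals $\sum q_ig_i$ with $\ell(q_i)\le\ell(z)+c$.
\item[(b)] For infinitely many $m$, there is $v\in\NN^d$ with $x^v\in V_m$ such that any expression $x^v-T^v=\sum_{i=1}^d(x_i-T_i)q_i$ has $\max_i\ell(q_i)>m^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enumerate the thin ideals in all numbers of variables as $I_1,I_2,\dots$, with $I_1$ the zero ideal of $G$, and fix generators of each. Since $\ell(ab)\le\max\{\ell(a),\ell(b)\}+1$, it is enough to prove (a) for these generators. Also enumerate $\kappa$.

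At stage $s\ge1$, suppose that $V_0,\dots,V_{m-1}$ have been chosen. Starting from $W_{m-1}=V_{m-1}$, choose finite-dimensional graded spaces $W_m,\dots,W_{m^2+1}$ with two properties.
\begin{itemize}
\item The space $W_{i+1}$ contains $W_i$, $W_iW_i$, each $x_jW_i$, and the first $s$ elements of $\kappa$.
\item For $j\le s$, each element of $I_j\cap(W_i\otimes\Lambda)$ is a combination of the generators of $I_j$ with coefficients in $W_{i+1}\otimes\Lambda$.
\end{itemize}
The second can be arranged because the intersection is a finitely generated $\Lambda$-module. Take $h=x^v$ from Lemma~\ref{L:generic} for $I_1,\dots,I_s$, the space $W_{m^2+1}$, and $D=2^{m^2}$. Put
\[
V_i=\sum_{l=0}^{2^i}W_ih^l\qquad(m\le i\le m^2),
\]
and pass to the next stage.

By the choice of $h$, the second property holds for the $V_i$ in place of the $W_i$ when $m-1\le i<m^2$. This gives (a). For (b), suppose that $h-T^v=\sum(x_i-T_i)q_i$ with $q_i\in V_{m^2}\otimes\Lambda$. By the choice of $h$ for $I_1$, we may compare coefficients of $h^1$. This puts $1$ in the ideal $(x_1-T_1,\dots,x_d-T_d)$, which is absurd.
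\end{proof}

Let $F$ be the completion of $G$ for the norm $\max_\rho(1+\ell(z_\rho))\rho$, where $z_\rho$ runs over the nonzero homogeneous components of $z$. This norm is submultiplicative, and $F$ is a Banach algebra over $k((t))$.

\begin{theorem}\label{T:example2}
\begin{enumerate}
\item[(a)] Every nonzero $\RR^+$-Laurent localization of $F$, including $F$ itself, is a field. In particular, $F$ is stably noetherian.
\item[(b)] The ring $F\{T_1/r_1,\dots,T_n/r_n\}$ is noetherian whenever $n<d$. In case (II), it is also noetherian whenever the $r_i$ generate a group of rank less than $d$; in particular, $F$ is strongly noetherian.
\item[(c)] The ring $F\{T_1/\rho_1,\dots,T_d/\rho_d\}$ is not noetherian, and the structure presheaf on the reified spectrum of $F$ is not a sheaf. In case (I), neither is the one on Huber's spectrum.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), consider completions $B$ of $G$ for ring norms which are computed as the maximum over homogeneous components, and which lie between $\rho$ and $(1+\ell(z))\rho$ on nonzero $z$ of degree $\rho$. Elements of $B$ are formal sums of homogeneous elements. Since $\ell(z^n)\le\ell(z)+n$, those with all components of degree less than $1$ are topologically nilpotent. So each nonzero $a\in B$ equals $z(1+\epsilon)$ with $z$ homogeneous and $\epsilon$ topologically nilpotent, and $B$ is a field.

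The localizations at $|a|\le q$ and $|z|\le q$ have the same universal property. The latter is $0$ if $\deg z>q$ and is $B$ if $\deg z<q$. If $\deg z=q$, it is the completion of $G=G[T]/(T-z)$ for the quotient norm, which is again of the kind considered. For $|a|\ge q$, use $a^{-1}$. This proves (a).

For (b), grade $G[T]$ with $T_i$ in degree $r_i$. We first check that homogeneous ideals are thin. Their associated primes $\frakq$ are homogeneous, so $G$ embeds in $G[T]/\frakq$. If $n<d$, the $d+1$ elements $t,x_1,\dots,x_d$ cannot all be algebraic over the image of $\Lambda$. In the other case, some $\rho_i$ has no positive power in the group generated by $2,r_1,\dots,r_n$, and $x_i$ is transcendental by comparison of degrees.

The ring $F\{T_1/r_1,\dots,T_n/r_n\}$ consists of the formal sums $\sum z_\rho$ of homogeneous elements of $G[T]$ such that the numbers $(1+\ell(z_\rho))\rho$, for $z_\rho\ne0$, tend to $0$. The \emph{leading form} of a nonzero element is its component of largest degree. Let $J$ be a nonzero ideal. Choose $g_1,\dots,g_l\in J$ whose leading forms $\bar g_i$ generate the ideal of all leading forms of $J$. Choose $\theta<1$ such that the other components of $g_i$ have degree at most $\theta\deg\bar g_i$.

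Let $z\in J$ have leading degree $\sigma$. Repeatedly cancel the leading form by subtracting a combination of the $g_i$, with homogeneous multipliers given by Lemma~\ref{L:filtration}(a). Each degree that occurs is the degree of a component of $z$ times a product of ratios $\deg(g_{i,\tau})/\deg\bar g_i$, where $g_{i,\tau}$ is a nonleading component of $g_i$. Only finitely many such numbers exceed a given positive bound. So we obtain formal sums $q_i$ with $z=\sum q_ig_i$.

Let $\mu(\rho)$ be the largest value of $\ell$ on the components of $z$ of degree at least $\rho$ and on the components of the $g_i$ of degree at least $(\rho/\sigma)\deg\bar g_i$. Then $\rho\mu(\rho)\to0$ as $\rho\to0$. The form cancelled in degree $\rho$ is built from $z_\rho$ and from products of such components of the $g_i$ with multipliers used in degrees at least $\rho/\theta$. By induction, the multipliers used in degree $\rho$ satisfy
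\[
\ell\le\mu(\rho)+(c+1)\big(1+\log_\theta(\rho/\sigma)\big).
\]
Hence the $q_i$ belong to the weighted Tate algebra, and $J=(g_1,\dots,g_l)$.

For (c), take $m$ and $v$ as in Lemma~\ref{L:filtration}(b). The element $x^v-T^v$ has norm at most $(1+m)\rho^v$ and lies in the ideal $(T_1-x_1,\dots,T_d-x_d)$. By taking homogeneous components, we see that any expression of it in these generators has a coefficient of norm at least $m^2\rho^v/\max_i\rho_i$. So this ideal is not strictly finite, and the ring is not noetherian by Lemma~\ref{L:omt}.

If $\calO$ were a sheaf, then by Lemmas~\ref{L:omt}(a) and~\ref{L:regular}(a), each $(x_i,\rho_i)$ would be regular on the localization obtained by imposing $|x_j|\le\rho_j$ for $j<i$. By Lemma~\ref{L:regular}(b) and induction, the ideal would then be strictly finite. In case (I), all $\rho_i$ equal $1$, so the argument also applies to Huber's spectrum.
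\end{proof}

\begin{remark}
The fields in the last two sections are not uniform. We do not know whether a stably uniform, stably noetherian Tate ring must be strongly noetherian.
\end{remark}

\end{document}
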